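\documentclass[twocolumn,english,notitlepage,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\mel}[3]{\langle #1\vert #2\vert #3\rangle}

\begin{document}

\title{Multiphoton non-locality from mechanical rotations without post-selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating Sagnac loop can turn two independent photons into a state that violates the Bell-Clauser-Horne-Shimony-Holt (Bell-CHSH) inequality up to $1+\sqrt{2}$ when no data are discarded. The best known extension to $n$ single photons in passive linear optics repeats the two-photon test. It gives $2.621$ for four photons and leaves a gap to Tsirelson's bound of order $2^{-n/2}$. We show that interfering the photons in larger groups does better. Four photons reach $(1+7\sqrt{2})/4\approx2.725$, and we prove that at the same rotation rate no separable four-photon input and no number-conserving measurement can exceed this value. With $n$ photons the gap closes as $2^{-3n/4}$, which improves on the known values for every $n\geq4$. Furthermore, for every $n\geq3$ we construct a passive test whose non-local fraction is exactly $1-2^{1-n}$, the largest possible under the same conditions. All of this non-locality disappears when the platform is at rest.
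\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem places a testable limit on the correlations of any local realistic theory~\cite{bell}. In the Clauser-Horne-Shimony-Holt (Bell-CHSH) form the limit is $|S|\leq2$~\cite{chsh}, while quantum mechanics allows values up to Tsirelson's bound $2\sqrt{2}$~\cite{tsirelson}. The Sagnac effect, the phase difference between waves that travel around a rotating loop in opposite senses~\cite{post}, offers a way to control such correlations with mechanical motion.

Experiments have used rotation to modify two-photon interference~\cite{restuccia,cromb}, and entangled photons to sense the rotation of the Earth~\cite{silvestri}. Following a single-photon proposal~\cite{toros2022}, Toro\v{s} \emph{et al.}~\cite{source} showed that rotation can also create non-locality between two initially independent photons. Their scheme reaches $2\sqrt{2}$ when only coincidences are kept, and $1+\sqrt{2}\approx2.414$ without post-selection.

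The value $1+\sqrt{2}$ is familiar from static two-photon interferometers~\cite{yurke,popescu}, where $2.23\pm0.07$ has recently been measured~\cite{kun}. Early many-particle versions did not improve on it~\cite{mullin,heaney}. The state of the art is due to Brod and Galv\~ao~\cite{brod}, who consider single photons, passive linear optics and photon counting. They proved that $1+\sqrt{2}$ is the maximum for two photons. They also showed that running $n/2$ two-photon tests in parallel, and reporting the first one that succeeds, gives
\begin{equation}
S=2\sqrt{2}-(2\sqrt{2}-2)\,2^{-n/2}\label{eq:BG}
\end{equation}
for even $n$. For odd $n$ they replace the last pair by a three-photon test with $S\approx2.52$. Equation~\eqref{eq:BG} makes no use of the coherence between different pairs.

In this work we exploit that coherence, with the same resources and a single Sagnac loop. We find that four photons reach $S=(1+7\sqrt{2})/4$, for which Eq.~\eqref{eq:BG} needs six, and that the factor $2^{-n/2}$ can be replaced by $2^{-\lfloor n/2\rfloor-\lfloor n/4\rfloor}$. We derive an upper bound for all separable $n$-photon inputs, which the four-photon scheme saturates. Furthermore, when non-locality is quantified by the non-local fraction~\cite{epr2}, we saturate the corresponding bound for every $n\geq3$. We close by discussing the scope of these optimality statements.

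\section{Proposed scheme}

We use the loop of Ref.~\cite{source}. Two ports, $a$ and $b$, feed a rotating fibre loop through a balanced beam-splitter, and circulators direct the returning light to Alice (port $a$) and Bob (port $b$). We change only the input state and the detection stages.

Each port carries $n$ orthogonal modes $j=0,\dots,n-1$ of the same optical frequency $\omega$, on which the loop acts identically. For $n=4$ these could be two polarizations in each of two time bins. One photon is prepared in each mode of port $a$, and port $b$ is left empty:
\begin{equation}
\ket{\psi_{\text{i}}}=\hat{a}_{0}^{\dagger}\hat{a}_{1}^{\dagger}\cdots\hat{a}_{n-1}^{\dagger}\ket{0}.\label{eq:in}
\end{equation}
The photons are independent, and identical apart from the label $j$.

The beam-splitter maps $\hat{a}_{j}^{\dagger}\to(\hat{a}_{j}^{\dagger}+i\hat{b}_{j}^{\dagger})/\sqrt{2}$ and $\hat{b}_{j}^{\dagger}\to(i\hat{a}_{j}^{\dagger}+\hat{b}_{j}^{\dagger})/\sqrt{2}$. The two senses of propagation then acquire phases $e^{\pm i\phi/2}$, with~\cite{post}
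\begin{equation}
\phi=\frac{4\mathcal{A}\omega\Omega}{c^{2}},
\end{equation}
where $\mathcal{A}$ is the enclosed area and $\Omega$ is the angular frequency of rotation. After the inverse beam-splitter transformation the net effect is
\begin{equation}
\hat{a}_{j}^{\dagger}\to t\,\hat{a}_{j}^{\dagger}+r\,\hat{b}_{j}^{\dagger},\qquad
\hat{b}_{j}^{\dagger}\to-r\,\hat{a}_{j}^{\dagger}+t\,\hat{b}_{j}^{\dagger},\label{eq:map}
\end{equation}
with $t=\cos(\phi/2)$ and $r=\sin(\phi/2)$. The final state is
\begin{equation}
\ket{\psi}=\sum_{X}t^{|X|}r^{n-|X|}\,\ket{X}_{A}\ket{X^{c}}_{B}.\label{eq:out}
\end{equation}
Here $X$ runs over the subsets of modes, $X^{c}$ is its complement, and $\ket{X}$ has one photon in each mode of $X$.

We call a run \emph{unfavorable} if one party receives all the photons. This has probability
\begin{equation}
q_{n}=t^{2n}+r^{2n}.
\end{equation}
The minimum $q_{n}=2^{1-n}$ is first reached at $\phi=\pi/2$, i.e., at the operating point of Ref.~\cite{source},
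\begin{equation}
\Omega_{\text{Bell}}=\frac{\pi c^{2}}{8\mathcal{A}\omega}.
\end{equation}

At each detection stage the modes are brought into separate, synchronized paths. The basic analyzer is a Fourier multiport on $d$ of these paths, followed by photon counters. Its output modes are $\hat{f}_{m}^{\dagger}=d^{-1/2}\sum_{j}\zeta^{-jm}\hat{a}_{j}^{\dagger}$, with $\zeta=e^{2\pi i/d}$. Let $\hat{C}$ be the cyclic shift, defined by $\hat{C}\hat{a}_{j}^{\dagger}\hat{C}^{\dagger}=\hat{a}_{j+1}^{\dagger}$ (indices modulo $d$) and $\hat{C}\ket{0}=\ket{0}$. Since $\hat{C}\hat{f}_{m}^{\dagger}\hat{C}^{\dagger}=\zeta^{m}\hat{f}_{m}^{\dagger}$, the state with $N_{m}$ photons in output $m$ is an eigenstate of $\hat{C}$ with eigenvalue $\zeta^{J}$, where
\begin{equation}
J=\sum_{m}mN_{m}\mod d.
\end{equation}
The analyzer therefore measures $\hat{C}$ together with the photon number $k=\sum_{m}N_{m}$, however many photons arrive. This property underlies the known suppression laws of multiports~\cite{tichy,dittel}, which Ref.~\cite{brod} uses to prepare tripartite states. Fourier analyzers with one photon per party go back to Ref.~\cite{zukowski}.

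\section{Violation of the Bell-CHSH inequality}

Each party chooses an angle and reports $\pm1$ in every run. With $E(\theta,\theta')$ the mean product of the two outcomes, we evaluate
\begin{equation}
S=E(0,\tfrac{\pi}{4})-E(0,\tfrac{3\pi}{4})+E(\tfrac{\pi}{2},\tfrac{\pi}{4})+E(\tfrac{\pi}{2},\tfrac{3\pi}{4}).\label{eq:S}
\end{equation}
We first show that with four photons all favorable runs can be made to saturate Tsirelson's bound (Sec.~\ref{four}). We then treat more photons (Sec.~\ref{many}) and derive the upper bound (Sec.~\ref{bound}).

\subsection{Four photons without post-selection}\label{four}

Let $n=d=4$. For the setting $\theta$, Alice shifts the phase of mode $j$ by $-j\theta/2$ and then applies the Fourier analyzer. Bob does the same with $\theta'$. The phase shifters multiply $\ket{X}$ by $e^{-i\theta g(X)}$, where
\begin{equation}
g(X)=\frac{1}{2}\sum_{j\in X}j,\qquad X\subseteq\{0,1,2,3\}.
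\end{equation}
Each party converts its own record $(k,J)$ into an outcome as in Table~\ref{tab:rule}.

\begin{table}[h]
\caption{Outcomes of the four-photon test.}\label{tab:rule}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Local photon number & $J=0$ & $J=1$ & $J=2$ & $J=3$\\
\hline
$k=0,4$ & $+$ & $+$ & $+$ & $+$\\
$k=1,3$ & $+$ & $-$ & $+$ & $-$\\
$k=2$, Alice & $+$ & $+$ & $-$ & $-$\\
$k=2$, Bob & $+$ & $-$ & $-$ & $+$
\end{tabular}
\end{ruledtabular}
\end{table}

Substituting the eigenvalues $i^{J}$ of $\hat{C}$ shows that, after her phase shifters, Alice measures
\begin{equation}
\hat{O}_{A}=\begin{cases}
\mathbb{I}, & k=0,4,\\
\hat{C}^{2}, & k=1,3,\\
\frac{1-i}{2}\hat{C}+\frac{1+i}{2}\hat{C}^{-1}, & k=2.
\end{cases}\label{eq:O}
\end{equation}
Bob's observable $\hat{O}_{B}$ is the same with $i\to-i$. Both are Hermitian and unitary. Both preserve the span of the states $\ket{X}$, because $\hat{C}$ permutes these states.

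Shifting a set commutes with taking its complement, and $k$ and $4-k$ select the same line of Eq.~\eqref{eq:O}. It follows that
\begin{equation}
\mel{Y^{c}}{\hat{O}_{B}}{X^{c}}=\mel{Y}{\hat{O}_{A}}{X}^{*}.
\end{equation}
These elements vanish unless $|X|=|Y|$. Using $g(X^{c})=3-g(X)$ and writing $\delta=\theta-\theta'$, we obtain from Eq.~\eqref{eq:out}
\begin{multline}
E=\sum_{X,Y}t^{2|X|}r^{8-2|X|}\,|\mel{Y}{\hat{O}_{A}}{X}|^{2}\\
\times\cos\big(\delta\,[g(Y)-g(X)]\big).\label{eq:Esum}
\end{multline}
The sine terms have cancelled under $X\leftrightarrow Y$.

The key property of the measurement is that, for $1\leq|X|\leq3$,
\begin{equation}
\mel{Y}{\hat{O}_{A}}{X}\neq0\quad\Longrightarrow\quad g(Y)-g(X)=\pm1.\label{eq:key}
\end{equation}
There are three cases. (i) For $|X|=1$, $\hat{C}^{2}$ changes the occupied label by $\pm2$. (ii) For $|X|=3$, it changes the empty label by $\pm2$. (iii) For $|X|=2$, $\hat{C}$ changes the sum of the two labels by $1+1=2$ if $3\notin X$, and by $1-3=-2$ if $3\in X$. The shift $\hat{C}^{-1}$ reverses such a step. This proves Eq.~\eqref{eq:key}.

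Every favorable term of Eq.~\eqref{eq:Esum} thus carries the same factor $\cos\delta$. Since $\sum_{Y}|\mel{Y}{\hat{O}_{A}}{X}|^{2}=1$, we find
\begin{equation}
E(\theta,\theta')=q_{4}+(1-q_{4})\cos(\theta-\theta').\label{eq:E4}
\end{equation}
Equation~\eqref{eq:S} gives $S=2q_{4}+2\sqrt{2}(1-q_{4})$. With $q_{4}=1-4t^{2}r^{2}+2t^{4}r^{4}$ and $2tr=\sin\phi$, this reads
\begin{equation}
S=2+(2\sqrt{2}-2)\left(\sin^{2}\phi-\tfrac{1}{8}\sin^{4}\phi\right).\label{eq:S4}
\end{equation}
The inequality is violated whenever $\phi$ is not a multiple of $\pi$. At $\Omega_{\text{Bell}}$ we have $q_{4}=1/8$ and
\begin{equation}
S=\frac{1+7\sqrt{2}}{4}\approx2.725.\label{eq:max}
\end{equation}

The gain over Eq.~\eqref{eq:BG} has a simple origin. Two separate tests on the pairs $\{0,2\}$ and $\{1,3\}$ both fail for four of the sixteen sets $X$, namely $\emptyset$, $\{0,1,2,3\}$, $\{0,2\}$ and $\{1,3\}$. The last two form a maximally entangled state of their own. The shift $\hat{C}$ interferes them, and Eq.~\eqref{eq:key} shows that this costs nothing on the other twelve sets.

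\subsection{Approaching Tsirelson's bound}\label{many}

For larger $n$ we combine the four-photon test with the first-success rule of Ref.~\cite{brod}. We divide the modes into $\lfloor n/4\rfloor$ ordered blocks of four. If at least two modes remain, we add a final block that runs the known two-photon test. In our notation that test has $d=2$, phases $-j\theta$ and outcome $(-1)^{J}$ for $k=1$, and the calculation above gives Eq.~\eqref{eq:E4} with $q_{2}$ in place of $q_{4}$.

Each party uses one angle for all blocks. It reports the outcome of the first block in which it received some but not all of the photons, and $+1$ if there is no such block. Photon number is conserved within each block, so Alice and Bob always select the same one. The blocks are independent, and a favorable block has conditional correlation $\cos\delta$. Hence $E=q+(1-q)\cos\delta$, where $q$ is the probability that all blocks are unfavorable.

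For $n=4N$ we have $q=q_{4}^{N}$, so $S\to2\sqrt{2}$ at any fixed rotation rate with $\sin\phi\neq0$. At $\Omega_{\text{Bell}}$ we have $q_{4}=1/8$ and $q_{2}=1/2$, which gives for general $n$
\begin{equation}
S=2\sqrt{2}-(2\sqrt{2}-2)\,2^{-\lfloor n/2\rfloor-\lfloor n/4\rfloor}.\label{eq:Sn}
\end{equation}
For even $n$ the gap to Tsirelson's bound is smaller than in Eq.~\eqref{eq:BG} by a factor $2^{\lfloor n/4\rfloor}$. For odd $n\geq5$, Eq.~\eqref{eq:Sn} is at least the value of Eq.~\eqref{eq:BG} for $n+1$ photons. That value exceeds the odd-$n$ construction of Ref.~\cite{brod}, since $2.621>2.52$. Table~\ref{tab:values} lists some examples.

\begin{table}[h]
\caption{Bell-CHSH values without post-selection at $\Omega_{\text{Bell}}$. Reference~\cite{source} corresponds to $n=2$.}\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & Ref.~\cite{brod} & This work & Bound, Eq.~\eqref{eq:upper}\\
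\hline
2 & 2.4142 & 2.4142 & 2.4142\\
4 & 2.6213 & 2.7249 & 2.7249\\
6 & 2.7249 & 2.7767 & 2.8025\\
8 & 2.7767 & 2.8155 & 2.8220\\
12 & 2.8155 & 2.8268 & 2.8280
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Upper bound for separable inputs}\label{bound}

We now allow any input with $n\geq1$ photons in total, in any number of modes, that is separable between the two ports. Photons within one port may be entangled. We also allow any local measurements whose POVM elements commute with the local photon number. This is the restriction that applies when the parties share no phase reference~\cite{bartlett}. It includes linear optics with feed-forward and with local ancillary Fock states.

Such an input is a mixture of pure product states with $n$ photons each. In a product state the photon-number variances of the two ports add, so each port has a definite number, with $n_{a}+n_{b}=n$. By linearity it suffices to consider $P(\hat{\bm{a}}^{\dagger})Q(\hat{\bm{b}}^{\dagger})\ket{0}$, where $P$ and $Q$ are homogeneous polynomials of degrees $n_{a}$ and $n_{b}$, each of which creates a normalized state.

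By Eq.~\eqref{eq:map}, the components in which Alice or Bob receives every photon are, respectively,
\begin{equation}
\begin{gathered}
t^{n_{a}}(-r)^{n_{b}}P(\hat{\bm{a}}^{\dagger})Q(\hat{\bm{a}}^{\dagger})\ket{0},\\
r^{n_{a}}t^{n_{b}}P(\hat{\bm{b}}^{\dagger})Q(\hat{\bm{b}}^{\dagger})\ket{0}.
\end{gathered}
\end{equation}
Bosonic interference cannot suppress these components, because for any state $\ket{\chi}$ (see Appendix~\ref{norm})
\begin{equation}
\Vert P(\hat{\bm{a}}^{\dagger})\ket{\chi}\Vert\geq\Vert P(\hat{\bm{a}}^{\dagger})\ket{0}\Vert\;\Vert\ket{\chi}\Vert.\label{eq:bombieri}
\end{equation}
The probability $q$ of an unfavorable run therefore obeys
\begin{equation}
q\geq t^{2n_{a}}r^{2n_{b}}+r^{2n_{a}}t^{2n_{b}}.\label{eq:q}
\end{equation}
The right-hand side equals $2^{1-n}$ for every input at $\Omega_{\text{Bell}}$. It equals $q_{n}$ at every $\Omega$ if only one port is fed.

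The measurements do not couple different local photon numbers, so the table $\bm{p}$ of outcome probabilities is a mixture over these numbers. In the two unfavorable sectors one party holds the vacuum, and the state is a product. Thus
\begin{equation}
\bm{p}=q\,\bm{p}_{\text{local}}+(1-q)\,\bm{p}_{\text{quantum}}.\label{eq:decomp}
\end{equation}
The two parts satisfy $|S|\leq2$ and $|S|\leq2\sqrt{2}$, respectively. At $\Omega_{\text{Bell}}$ we conclude that
\begin{equation}
|S|\leq2\sqrt{2}-(2\sqrt{2}-2)\,2^{1-n}.\label{eq:upper}
\end{equation}
For $n=4$ this coincides with Eq.~\eqref{eq:max}, which is therefore the exact maximum. In the same way, Eq.~\eqref{eq:S4} is the exact maximum at every $\Omega$ for four photons that enter through one port.

The argument also applies to $n$ single photons in distinct inputs of an arbitrary interferometer, as in Ref.~\cite{brod}. If photon $j$, sent alone, reaches Alice with probability $(1+u_{j})/2$, repeated use of Eq.~\eqref{eq:bombieri} gives
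\begin{equation}
q\geq2^{-n}\Big[\prod_{j}(1+u_{j})+\prod_{j}(1-u_{j})\Big].
\end{equation}
Only products of an even number of the $u_{j}$ survive in the bracket. Hence Eq.~\eqref{eq:upper} holds whenever no two $u_{j}$ have opposite signs.

\section{Maximal non-local fraction}\label{fraction}

A second measure of non-locality is the fraction of runs that no local model can account for~\cite{epr2}. Let $\lambda$ be the largest weight in a decomposition $\bm{p}=\lambda\bm{p}_{\text{local}}+(1-\lambda)\bm{p}'$ with $\bm{p}'$ no-signalling. The non-local fraction is $p_{\text{NL}}=1-\lambda$, and Eq.~\eqref{eq:decomp} shows that $p_{\text{NL}}\leq1-q$. We now show that passive measurements on the state in Eq.~\eqref{eq:out} achieve
\begin{equation}
p_{\text{NL}}=1-\cos^{2n}(\phi/2)-\sin^{2n}(\phi/2)\label{eq:pNL}
\end{equation}
for every $n\geq3$ and every $\Omega$.

Kochen-Specker sets are known to yield fully non-local correlations from maximally entangled states~\cite{aolita}. We take the bases, and the final counting step, from Cabello's qutrit construction~\cite{cabello}. What we add is that passive optics realizes these bases even when a qutrit is carried by two photons, and that overlapping triples of modes then capture every favorable run.

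Consider the triples of consecutive modes $\{i,i+1,i+2\}$, with $i=0,\dots,n-3$. Within a triple we relabel the modes $0,1,2$ and put $\zeta=e^{2\pi i/3}$. The settings are as follows.

Alice has one \emph{counting} setting, which gives the occupations $x_{j}$ of all her modes. She also has four \emph{Fourier} settings per triple, labelled by signs $\bm{\varepsilon}=(1,\pm1,\pm1)$. In these she multiplies mode $j$ by $\varepsilon_{j}$, applies the analyzer with $d=3$, and records $(k,J)$.

Bob has nine settings per triple, labelled by a pair $u<v$ and by $l\in\{0,1,2\}$. He counts the photons in the third mode and in the two modes $(\hat{b}_{u}^{\dagger}+\sigma\zeta^{l}\hat{b}_{v}^{\dagger})/\sqrt{2}$, with $\sigma=\pm1$. He records the number $k'$ in the triple and the number $\mu$ in the pair. If $\mu=1$, he also records the sign $\sigma$ of the occupied mode.

Two rules hold with certainty:
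\begin{itemize}
\item[(R1)] If Alice counts, then on Bob's triple $x_{j}\in\{0,1\}$, $\mu=2-x_{u}-x_{v}$ and $k'=3-x_{0}-x_{1}-x_{2}$.
\item[(R2)] If Alice uses a Fourier setting on Bob's triple, then $k+k'=3$. If in addition $\mu=1$ and $l\equiv k(u-v)J\pmod3$, then $\sigma=\varepsilon_{u}\varepsilon_{v}$.
\end{itemize}
All but the last statement follow from photon-number conservation. To prove the last one, suppose that $\mu=1$ and $\sigma=-\varepsilon_{u}\varepsilon_{v}$. The relevant part of the state of the pair is proportional to $(\hat{a}_{v}^{\dagger}\hat{b}_{u}^{\dagger}+\hat{a}_{u}^{\dagger}\hat{b}_{v}^{\dagger})\ket{0}$. After Bob's detection and Alice's signs, her photon from this pair is in the mode $\hat{a}_{v}^{\dagger}-\zeta^{-l}\hat{a}_{u}^{\dagger}$, up to normalization. She has $k=1$ or $k=2$, depending on who received the third photon.

Let $\ket{e_{j}}$ be the state of her triple in which mode $j$ is the only occupied one (for $k=1$) or the only empty one (for $k=2$). Her state is proportional to
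\begin{equation}
\begin{cases}
\ket{e_{v}}-\zeta^{-l}\ket{e_{u}}, & k=1,\\
\ket{e_{u}}-\zeta^{-l}\ket{e_{v}}, & k=2.
\end{cases}
\end{equation}
In both cases $\hat{C}\ket{e_{j}}=\ket{e_{j+1}}$, so within this subspace the result $J$ corresponds to the vector $\sum_{j}\zeta^{-jJ}\ket{e_{j}}$. For $k=1$ the overlap is $\zeta^{vJ}-\zeta^{uJ-l}$, which vanishes when $l\equiv(u-v)J$. For $k=2$ it vanishes when $l\equiv(v-u)J\equiv2(u-v)J$. This proves (R2).

Now take a deterministic local strategy that obeys both rules for all settings. Suppose that its counting result $\bm{x}$ is not a constant string. Then there is a triple in which one mode, $w$, has a different occupation from the other two. Write $k_{0}=x_{0}+x_{1}+x_{2}$ for this triple.

For both pairs that contain $w$, and for every $l$, rule (R1) forces Bob to report $\mu=1$, $k'=3-k_{0}$ and some sign $\sigma_{uv}(l)$. Rule (R2) then forces Alice to report $k=k_{0}$ in all four Fourier settings. Her results $J(\bm{\varepsilon})$ must satisfy
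\begin{equation}
\varepsilon_{u}\varepsilon_{v}=\sigma_{uv}\big(k_{0}(u-v)J(\bm{\varepsilon})\bmod3\big)
\end{equation}
for both pairs. The two products on the left determine $\bm{\varepsilon}$, so the map $\bm{\varepsilon}\mapsto J(\bm{\varepsilon})$ is injective. This is impossible, since $\bm{\varepsilon}$ takes four values and $J$ only three.

Every deterministic strategy with non-constant $\bm{x}$ thus breaks a rule. Averaging over strategies gives the Bell inequality
\begin{equation}
\Pr(\bm{x}\text{ not constant})\leq\sum_{\text{setting pairs}}\Pr(\text{rule broken}).\label{eq:avn}
\end{equation}
Quantum mechanics gives $1-q_{n}$ on the left and zero on the right. The local part of any decomposition of $\bm{p}$ must also give zero on the right, so it contains only constant strings. Its weight is therefore at most $q_{n}$, the total probability of such strings. Together with Eq.~\eqref{eq:decomp}, this proves Eq.~\eqref{eq:pNL}.

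At $\Omega_{\text{Bell}}$ we obtain $p_{\text{NL}}=1-2^{1-n}$, which by Eq.~\eqref{eq:q} is the maximum over all inputs and measurements of Sec.~\ref{bound}. Three photons already give $3/4$, whereas two cannot exceed $1/2$. Separate measurements on $n/2$ fixed pairs cannot exceed $1-2^{-n/2}$, because the runs in which all pairs fail have a local model. Finally, triples with the same $i$ modulo $3$ are disjoint and can be measured together, so $13$ settings for Alice and $27$ for Bob suffice for any $n$.

\section{Discussion}

We have shown that a rotating loop generates more non-locality from independent photons than pairwise tests can reveal. (i) Four photons give $S=(1+7\sqrt{2})/4$ with all data retained. (ii) With $n$ photons the gap to Tsirelson's bound closes as $2^{-3n/4}$, so a given violation needs asymptotically one third fewer photons than in Ref.~\cite{brod}. (iii) The non-local fraction reaches its limit $1-2^{1-n}$ for every $n\geq3$. The loop enters only through Eq.~\eqref{eq:map}, so the same values are available with static beam-splitters.

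In the proposed setup, rotation is the only source of non-locality. For $\Omega=0$ all photons return to Alice in the product state of Eq.~\eqref{eq:in}, and we find $S=2$ and $p_{\text{NL}}=0$. In the ideal case an arbitrarily slow rotation gives a violation, and the settings do not depend on the rate (see Appendix~\ref{fluctuations}).

The price is interference among more than two photons, which requires indistinguishable photons and stable relative phases between the loop and the analyzers. Photon loss is no more damaging than in the standard two-photon test: the Bell-CHSH violation survives down to an overall efficiency of $89.8\%$, compared with $90.6\%$ (see Appendix~\ref{loss}). We have not analyzed the test of Sec.~\ref{fraction} under loss.

Two questions remain open. First, for $n>4$ we have not determined the best Bell-CHSH value of passive optics, which at $\Omega_{\text{Bell}}$ lies between Eqs.~\eqref{eq:Sn} and~\eqref{eq:upper}. For $n=3$ we do not improve on the Bell-CHSH value of Ref.~\cite{brod}. Second, our optimality statements do not cover inputs through both ports when $t^{2}\neq r^{2}$, or interferometers that bias different photons towards different parties. Schemes with a shared phase reference or with heralded Bell pairs use additional resources and lie outside these bounds.

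\appendix

\section{Norm inequality}\label{norm}

Equation~\eqref{eq:bombieri} is Bombieri's inequality~\cite{bombieri} written in Fock space. For completeness we give a proof, which follows the idea of Ref.~\cite{reznick}. Write $P(\bm{z})=\sum_{|\alpha|=n_{a}}p_{\alpha}\bm{z}^{\alpha}$ in multi-index notation, and let $\hat{P}_{\alpha}=(\partial^{\alpha}P)(\hat{\bm{a}}^{\dagger})$. The normal-ordering identity
\begin{equation}
\hat{a}^{m}(\hat{a}^{\dagger})^{l}=\sum_{s}s!\binom{m}{s}\binom{l}{s}(\hat{a}^{\dagger})^{l-s}\hat{a}^{m-s},
\end{equation}
applied to each mode, gives
\begin{equation}
\hat{P}_{0}^{\dagger}\hat{P}_{0}=\sum_{\alpha}\frac{1}{\alpha!}\hat{P}_{\alpha}\hat{P}_{\alpha}^{\dagger}.
\end{equation}
All terms are positive operators. Those with $|\alpha|=n_{a}$ are constants, and they sum to $\sum_{\alpha}\alpha!\,|p_{\alpha}|^{2}=\Vert\hat{P}_{0}\ket{0}\Vert^{2}$. Dropping the other terms and taking the expectation value in $\ket{\chi}$ yields Eq.~\eqref{eq:bombieri}.

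\section{Tolerance to the rotation rate}\label{fluctuations}

The rotation rate enters Eq.~\eqref{eq:E4} only through $q_{4}$. Run-to-run fluctuations of $\Omega$ that are independent of the settings therefore replace $q_{4}$ by its average, and leave the visibility of the favorable runs equal to one.

From Eq.~\eqref{eq:S4}, $S>1+\sqrt{2}$ holds exactly when $q_{4}<1/2$, i.e., when $|\sin\phi|>\sqrt{3}-1$. This includes all rates within $47\%$ of $\Omega_{\text{Bell}}$. For comparison, the two-photon result $S=(1+\sqrt{2})\sin^{2}\phi$ of Ref.~\cite{source} drops below the local bound $2$ at a detuning of about $27\%$.

\section{Effect of loss on the Bell-CHSH test}\label{loss}

Let each photon be registered with probability $\eta$, the same for all paths and detectors. The parties apply Table~\ref{tab:rule} to whatever they detect, and no run is discarded. Uniform loss commutes with passive optics, so we may move it to the input. A set $L\subseteq\{0,1,2,3\}$ of photons then survives with probability $\eta^{|L|}(1-\eta)^{4-|L|}$ and gives the correlation
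\begin{multline}
E_{L}=\sum_{X,Y\subseteq L}t^{2|X|}r^{2|L|-2|X|}e^{i\delta[g(Y)-g(X)]}\\
\times\mel{Y}{\hat{O}_{A}}{X}\mel{L\setminus Y}{\hat{O}_{B}}{L\setminus X}.
\end{multline}
By Eq.~\eqref{eq:key}, the observables have no diagonal elements for $1\leq k\leq3$. For $1\leq|L|\leq3$, terms in which one party holds all of $L$ therefore vanish. In particular $E_{L}=0$ for $|L|=1$, while $E_{\emptyset}=1$.

For $|L|=2$ each party must hold one photon, and $\hat{C}^{2}$ must exchange the two modes. Only $L=\{0,2\}$ and $L=\{1,3\}$ contribute, each with $E_{L}=2t^{2}r^{2}\cos\delta$.

For $L=\{j,j+1,j+2\}$ (modulo $4$), the party with one photon must hold mode $j$ or $j+2$. The non-zero terms are $(X,Y)=(\{j\},\{j+2\})$ and $(\{j,j+1\},\{j+1,j+2\})$, together with their complex conjugates. In both, the product of matrix elements is $(1-i)/2$. The difference $g(Y)-g(X)$ is $+1$ for $j=0,1$ and $-1$ for $j=2,3$. The weights add to $t^{2}r^{4}+t^{4}r^{2}=t^{2}r^{2}$, so $E_{L}=t^{2}r^{2}(\cos\delta\pm\sin\delta)$. The sines cancel in the sum over $j$.

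Collecting all terms, we find $E=V\cos\delta+R$ and $S=2\sqrt{2}\,V+2R$, where
\begin{align}
V&=\eta^{4}(1-q_{4})+\eta^{2}(1-\eta)\sin^{2}\phi,\\
R&=\eta^{4}q_{4}+(1-\eta)^{4}.
\end{align}
At $\Omega_{\text{Bell}}$ this gives $S\approx1.999$ for $\eta=0.897$ and $S\approx2.005$ for $\eta=0.898$, and $S$ increases with $\eta$ from there. The two-photon test with the same angles has $V=\eta^{2}/2$ and $R=\eta^{2}/2+(1-\eta)^{2}$. It requires $\eta>4/(3+\sqrt{2})\approx0.906$. Neither test has been re-optimized for loss.

The threshold is the same for any number $N$ of four-photon blocks. Indeed, $R$ is the probability that neither party selects the first block. If only one party selects it, that party holds all of $L$, so its outcome has zero mean and is independent of the later blocks. Hence $S_{N}=2\sqrt{2}\,V+RS_{N-1}$ with $S_{0}=2$, and
\begin{equation}
S_{N}-2=(S_{1}-2)(1+R+\dots+R^{N-1}).
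\end{equation}

\end{document}
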